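\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf Generating Physical Static Anisotropic Fluid Spheres:\\ Existence in a Density Class and the Maximum Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A static anisotropic fluid sphere is called physical if it is regular, has non-negative and non-increasing density and pressures, has causal sound speeds, and obeys the trace energy condition. Akbar and Solanki found a density-preserving map that keeps solutions regular, and used it to obtain physical solutions for one family of density profiles. In this paper, we construct a density-preserving map that keeps all of these conditions, for every profile whose logarithmic slope steepens outwards. Such a profile admits a physical solution with a given boundary if and only if one canonical solution exists and has a causal radial sound speed. For an arbitrary smooth profile with a free boundary, the necessary and sufficient condition is $-\rho''(0)>2\pi\rho(0)^2/3$. We also determine how compact a physical solution can be. The Buchdahl--Andr\'easson bound $2m/r\le 8/9$ is replaced by a sharp constant, defined by an ordinary differential equation and lying between $0.801$ and $0.817$. Up to scale, exactly one sphere attains it: the traceless sphere of constant tangential pressure. Finally, we give the exact physical range of an elementary family that reaches $2M/r_b>0.778$.
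\end{abstract}

\section{Introduction}
The matter in a static, spherically symmetric star may have different radial and tangential pressures, as it does in solid cores, boson stars, and star clusters \cite{BL,HS}. Einstein's equations then leave two functions free, so solutions are easy to write down. The difficulty lies in the inequalities that a realistic model must obey, which most known solutions violate even in the isotropic case \cite{DL}.

All regular anisotropic solutions can be generated by quadrature \cite{AS1}, and many maps between solutions are known \cite{BVW,CV,LC}. Akbar and Solanki \cite{AS2} studied the maps that act within a density class, i.e., among solutions with the same $\rho(r)$. They showed that regularity is preserved if the anisotropy is also held fixed. From this they obtained a three-parameter family with quadratic density, and checked with the help of plots that it contains physical members. Ivanov \cite{Iv17} reduced the physical conditions to a pair of differential inequalities, which must still be tested for each ansatz. Parameter ranges have been surveyed numerically \cite{SU} and, for particular families, found exactly \cite{San}. For a prescribed density, there are also conditions for an isotropic pressure to stay finite \cite{PT}. To our knowledge, there is no criterion that decides whether a density class contains a physical anisotropic solution.

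A related question is how compact such a solution can be. For $p\ge0$ and $p+2P\le\rho$, where $p$ and $P$ are the radial and tangential pressures, Andr\'easson \cite{An} proved that $2m/r\le8/9$. This improved the value $0.957$ of \cite{Iv02}, and a shorter proof was given in \cite{KS}. The constant $8/9$ is sharp under those hypotheses, which allow pressures that increase outwards.

In this paper, we treat both questions. Section~\ref{S3} gives the sharp compactness bound for physical solutions (Theorem 2). Section~\ref{S4} uses it to construct a map that preserves the physical conditions, and derives the existence criteria (Theorem 3 and Lemma 4). Section~\ref{S5} returns to the density profiles of \cite{AS2}.

We set $G=c=1$. A prime stands for $d/dr$ and a dot for $r\,d/dr$. We write $g_\pm=\max\{\pm g,0\}$ for the positive and negative parts of a function $g$.

\section{The Spherically Symmetric Static System}
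For the line element
\begin{equation}
ds^2=-e^{2\Phi}dt^2+\frac{dr^2}{1-2m/r}+r^2d\Omega^2,\qquad m(r)=\int_0^r4\pi s^2\rho(s)\,ds,
\end{equation}
the field equations reduce to $\Phi'=(m+4\pi r^3p)/[r(r-2m)]$ and the generalized Tolman--Oppenheimer--Volkoff (TOV) equation
\begin{equation}\label{TOV}
rp'=2(P-p-W),\qquad W(r,p)=\frac{(\rho+p)(m+4\pi r^3p)}{2(r-2m)}.
\end{equation}
We will use the scale-free variables
\begin{equation}
x=\frac{2m}{r},\quad (y,z,w)=8\pi r^2(p,\rho,P),\quad f=1-x,\quad \tau=z-y-2w,
\end{equation}
in which the system reads
\begin{equation}\label{sys}
\dot x=z-x,\qquad \dot y=2w-(z+y)N,\qquad N\equiv r\Phi'=\frac{x+y}{2f}.
\end{equation}
The idea of bounding the compactness by confining solutions to a region of the $(x,y)$ plane is due to Bondi \cite{Bo64}, and was made rigorous in \cite{KS}. To exploit the monotonicity of $P$, we will need a region in $(x,y,w)$ space.

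\subsection*{Physical conditions}
A solution on $[0,r_b]$ is \emph{regular} if $\rho$, $p$, and $P$ are Lipschitz, $\rho(0)>0$, and $x<1$. By (\ref{TOV}), $p$ is then $C^1$ for $r>0$ and $P(0)=p(0)$. Statements about other derivatives hold almost everywhere. A regular solution is \emph{physical} if
\begin{enumerate}[label=(\roman*)]
\item $p\ge0$, $P\ge0$, $p'\le0$, and $P'\le0$;
\item $\rho\ge p+2P$, i.e., $\tau\ge0$;
\item $\rho'\le p'$ and $\rho'\le P'$;
\item $p(r_b)=0$.
\end{enumerate}
These are the conditions listed in Section 2 of \cite{AS2}. Together, (i) and (iii) say that $\rho$ is non-increasing and that $dp/d\rho$ and $dP/d\rho$ lie in $[0,1]$. Condition (iv) allows matching to a Schwarzschild exterior of mass $M=m(r_b)$.

\section{Hydrostatic Equilibrium at Constant Tangential Pressure}\label{S3}
\subsection{The Limiting Sphere}
Let $P$ be a positive constant and let $\rho=p+2P$. Put $\xi=8\pi Pr^2$, $x=X(\xi)$, and $y=Y(\xi)$. Then (\ref{sys}) becomes
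\begin{equation}\label{lim}
2\xi X_\xi=S\equiv2\xi+Y-X,\qquad 2\xi Y_\xi=2\xi-\frac{(Y+\xi)(X+Y)}{1-X}.
\end{equation}
We call the solution with $X\sim Y\sim\xi$ at the center the \emph{limiting sphere}. With $f=1-X$, define along it
\begin{equation}
c=\frac{X-Y}{S},\qquad \kappa=\frac{X+Y}{S},\qquad \beta=\frac{\kappa(X+Y)}{2f}-c,\qquad H=(1+3\kappa)(\xi-X).
\end{equation}

\noindent\textbf{Lemma 1:} The function $Y$ has a first positive zero $\xi_b\in(1,1.02)$. The limiting sphere with this boundary is physical, with $dp/d\xi<0$, and its compactness $x_*\equiv X(\xi_b)$ satisfies $0.801<x_*<0.817$. In addition, on $(0,\xi_b]$,
\begin{gather}
\xi-0.2\xi^2\le X\le\xi-0.19\xi^2,\qquad \xi-\xi^2\le Y\le\xi-0.96\xi^2,\label{XY}\\
S>0,\qquad 0<c<0.71,\qquad 0.6<\kappa<1,\qquad 0<\beta<1.\label{coef}
\end{gather}
\begin{proof}
Substituting $Y=\xi-\xi^2+\xi^3a$ and $X=\xi-\xi^2/5+\xi^3b$ into (\ref{lim}) gives $2\xi b_\xi+7b=a$ and $L(a,b)=0$, where
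\begin{equation}
\begin{split}
L(a,b)={}&2\xi\left(1-\xi+\tfrac15\xi^2\right)a_\xi+(6-2\xi-\xi^2)a+\xi^3a^2-\tfrac25(1-\xi)\\
&+\xi b\left[2+3\xi-5\xi^2a-2\xi^3a_\xi\right].
\end{split}
\end{equation}
By the Briot--Bouquet theorem, an analytic system $\xi\,d\mathbf u/d\xi=F(\xi,\mathbf u)$ with $F(0,\mathbf u_0)=0$ has a unique analytic solution through $\mathbf u_0$, provided no eigenvalue of $F_{\mathbf u}(0,\mathbf u_0)$ is a positive integer. This solution depends analytically on parameters. Here $a(0)=1/15$, $b(0)=1/105$, and the eigenvalues are $-3$ and $-7/2$.

Let $[0,\xi_1)$ be the largest interval, with $\xi_1\le1.02$, on which the solution exists, $Y/\xi>0$, and
\[
\underline a\equiv\tfrac1{16}(1-\xi)<a<\overline a\equiv10^{-3}(67-32\xi-16\xi^2).
\]
Since $b=\frac12\xi^{-7/2}\int_0^\xi s^{5/2}a(s)\,ds$, we have there
\begin{equation}\label{bb}
\tfrac1{112}-\tfrac1{144}\xi\le b\le10^{-3}\left(\tfrac{67}7-\tfrac{32}9\xi-\tfrac{16}{11}\xi^2\right).
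\end{equation}
Thus, $0\le\xi b<0.01$, and $b<0.0046$ for $\xi\ge1$. It follows that $X<0.817$, so the solution extends past $\xi_1$.

For $\overline a$, the square bracket in $L$ is at least $2+2\xi$. Using $b>0$ and $10^3b\ge8(1-\xi)$,
\begin{align*}
10^3L(\overline a,b)&\ge2+10\xi-99\xi^2+115.2\xi^3+16\xi(1-\xi^2)\\
&=2+\xi(26-99\xi+99.2\xi^2)>0.
\end{align*}
For $\underline a$ and $\xi\le1$, the bracket is at most $41/8$, and $10^3b\le4.6+7(1-\xi)$. Hence
\[
10^3L(\underline a,b)\le-25-225\xi(1-\xi)+4\xi(1-\xi)+24\xi+36\xi(1-\xi)<0.
\]
The coefficient of $a_\xi$ in $L$ is $2\xi f>0$. Therefore, $a$ cannot meet $\overline a$ at $\xi_1$, and cannot meet $\underline a$ there if $\xi_1\le1$. For $\xi>1$, the inequality $Y\ge0$ itself gives $a>0>\underline a$. Also, $a\le\overline a$ would make $Y(1.02)$ negative, while $a>\underline a$ makes $Y$ positive on $(0,1]$. So $\xi_1$ is a zero of $Y$ in $(1,1.02)$.

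The bounds $0\le\xi a\le0.04$ and $0\le\xi b\le0.01$ give (\ref{XY}). In turn, (\ref{XY}) gives
\[
0.76\xi^2\le X-Y\le0.81\xi^2,\qquad \xi(2-1.2\xi)\le X+Y\le\xi(2-1.15\xi),
\]
from which the bounds on $S$, $c$, and $\kappa$ follow. Since $X$ increases, (\ref{bb}) yields $x_*>X(1)>0.801$.

The statement $0<\beta<1$ is equivalent to $2f(X-Y)<(X+Y)^2<4f\xi$. These inequalities follow from
\[
2.38-3.18\xi+1.116\xi^2>0,\qquad 4-8\xi+5.36\xi^2-1.3225\xi^3>0.
\]
The quadratic has no real root, and the cubic is decreasing and still positive at $1.02$. Finally,
\[
2Y-2\xi Y_\xi\ge\xi^2\,\frac{2-2.4\xi+0.8\xi^2}{1-\xi+0.2\xi^2}>0,
\]
so $dp/d\xi<0$. The other physical conditions hold because $P'=0$, $\rho'=p'$, and $\tau=0$.
\end{proof}

\subsection{The Maximum Compactness}
\textbf{Theorem 2:} Every regular solution satisfying (i) and (ii), and in particular every physical solution, obeys
\begin{equation}
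\frac{2m(r)}{r}\le x_*
\end{equation}
at all radii. In addition,
\begin{enumerate}[label=(\alph*)]
\item If $\xi$ is defined by $X(\xi)=x$, then $y\le Y(\xi)$. Consequently, $N<12/5$.
\item If $2m/r=x_*$ at some radius, the solution inside that radius is a limiting sphere.
\item There are physical solutions with elementary metrics, $\rho>p+2P$, and both sound speeds strictly between $0$ and $1$, whose compactness is arbitrarily close to $x_*$.
\end{enumerate}
\begin{proof}
We compare the solution with the limiting sphere at equal values of $x$. Extend the latter slightly past $\xi_b$, so that $Y<0$ on the extension and (\ref{coef}) persists. Consider the largest interval starting at $r=0$ on which $X(\xi)=x$ defines $\xi(r)$ and $w<1.03$. Set
\begin{equation}
\delta=Y-y,\qquad \ell=1-w,\qquad \Lambda=w-\xi+\ell\delta=1-\xi-\ell(1-\delta).
\end{equation}
We will show that $\delta\ge0$ and $\Lambda\le0$.

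\medskip\noindent\emph{Step 1: evolution equations.} Let $\theta=z-Y-2\xi=2\Lambda-(1+2\ell)\delta+\tau$. Then $\dot x=S+\theta$, and (\ref{sys}) and (\ref{lim}) give
\[
\dot\xi=2\xi+(1+c)\theta,\qquad \dot\delta=(1-\beta)\theta-2(w-\xi)-\nu\delta,
\]
where
\[
\nu=\frac{z+x+Y+y}{2f}=3(\beta+c)+\frac Hf+\frac{\theta-\delta}{2f}\ge0.
\]
The second form of $\nu$ uses $\beta+c=\kappa^2S/(2f)$ and $S(1-\kappa)=2(\xi-X)$. Eliminating $\theta$ and $w-\xi$,
\begin{equation}\label{ddot}
\dot\delta=(1-\beta)\tau-2\beta\Lambda-(1-\beta+\nu-2\beta\ell)\delta.
\end{equation}
The condition $P'\le0$ means $\dot w\le2w$. Since $\delta\le Y<0.27$,
\[
\dot\Lambda\le2w(1-\delta)-\dot\xi+\ell\dot\delta
=2w(w-\xi-\delta)-K\theta-\ell\delta\left[3(\beta+c)+\frac Hf-\frac{\delta}{2f}\right],
\]
where $K=w+c+\ell\beta+\ell\delta/(2f)$. The same elimination gives
\begin{equation}\label{Ldot}
\dot\Lambda\le2(w-K)\Lambda+E\delta-K\tau,\qquad
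E=-(1-c)w-2w\ell\beta+\frac\ell f\left[(1+\ell)\delta-H\right].
\end{equation}

\medskip\noindent\emph{Step 2: if $\delta\ge0$ and $\Lambda\ge0$, then $E\delta\le K\tau$.} Here $Y\ge y\ge0$, so $\xi\le\xi_b$ and $f>0.183$. If $w\ge1$, then $|\ell|<0.03$ and $H/f<4.6$. Hence $K>0$ and $E\le-0.29+0.03(2.06+4.6)<0$.

Now let $w<1$. The condition $\Lambda\ge0$ gives
\[
\xi<1,\qquad \frac f\ell\ge\frac{1-\xi}{\ell}\ge1-\delta,\qquad w\ge w_1\equiv\frac{\xi-\delta}{1-\delta},
\]
and $\xi-\delta\le w_1\le\xi$. Because $X\ge Y\ge\delta$, we have $K\ge\ell[\kappa(X+Y)+\delta]/(2f)\ge\ell\delta/f$. It is therefore enough to prove $T\equiv fE/\ell\le\tau$. From (\ref{Ldot}),
\[
T\le(2-w)\delta-H-(1-c)(1-\delta)w\le2\delta-H-(1-c)w_1.
\]
For $\xi\ge0.8$, Lemma 1 bounds the right side by $0.38-0.34-0.17<0$. For $\xi<0.8$,
\[
HS=(2\xi+2X+4Y)(\xi-X)\ge0.19(8-4.4\xi)\xi^3\ge0.81\xi^3\ge cS\xi,
\]
so $H\ge cw_1$ and $T\le2\delta-w_1$. Only the case $w_1<2\delta$ remains.

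In this case we use $p'\le0$, which by (\ref{sys}) is the inequality
\begin{equation}\label{g}
\tau\ge g(w)\equiv\frac{2(w-y)}{N}-2(w+y).
\end{equation}
Put $d=\delta/\xi$ and $u=w_1/\xi=(1-d)/(1-\delta)$. Then $u=1-d+\xi ud$ and $1-d\le u\le2(1-d)$. Thus, $ud\le1/2$, and $u<2d$ implies $1/3<d<1$. By (\ref{XY}),
\begin{align*}
x+y&\le\xi(2-d-1.15\xi)\le\xi(2-d)(1-\tfrac23\xi),\\
w_1+2Y&\le\xi(3-d-1.42\xi)\le\xi(3-d)(1-\tfrac12\xi),\\
w_1-y&=\xi-Y+w_1\delta\ge\xi^2(0.96+d-d^2).
\end{align*}
Moreover, $(1-\frac23\xi)(1-\frac12\xi)\le1-\xi+\frac16\xi^2\le f$, and
\[
4(0.96+d-d^2)-(2-d)(3-d)=9d-5d^2-2.16>0\qquad(\tfrac13\le d\le1).
\]
Together these give $N(w_1+2Y)\le2(w_1-y)$, i.e., $g(w_1)\ge2\delta-w_1>0$. The positivity of $g(w_1)$ forces $N<1$, so $g$ is increasing. Hence $\tau\ge g(w_1)\ge T$.

\medskip\noindent\emph{Step 3: invariance.} Where $\delta<0$, equation (\ref{ddot}) gives $-\dot\delta\le2\beta(\Lambda_++\delta_-)$. Since $w+c+\ell\beta>0$, we also have $E\delta-K\tau\le(|E|+\tau/(2f))\delta_-$ there. Where $\delta\ge0$ and $\Lambda>0$, Step 2 applies. The quantities $\beta$, $w$, $K$, $E$, and $\tau$ are all $O(r^2)$. Thus, $\Sigma=\delta_-+\Lambda_+$ satisfies $\Sigma'\le Cr\Sigma$ for some constant $C$, and $\Sigma(0)=0$. By Gr\"onwall's inequality, $\Sigma\equiv0$.

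Now $\delta\ge0$ gives $\xi\le\xi_b$, and $\Lambda\le0$ gives $w-1\le0.02/0.73<0.03$. Our interval is therefore all of $[0,r_b]$, and $x\le x_*$.

\begin{enumerate}[label=(\alph*)]
\item We have shown $y\le Y$. Hence $N\le(X+Y)/(2f)<0.87/0.366<12/5$.
\item If $x(r_1)=x_*$, then $\delta(r_1)=0$. The first two terms of (\ref{ddot}) are non-negative, so $\delta$ cannot return to zero once it is positive. Thus, $\delta=\tau=\Lambda=0$ on $(0,r_1]$. Then $w=\xi$, $\theta=0$, and $\dot\xi=2\xi$, which is the limiting sphere.
\item Let $P=P_c(1-\epsilon\xi)$ and $\rho=(2+\epsilon)P_c+(1+\epsilon)p$, where $\xi=8\pi P_cr^2$. The equations for $p$ and $m/r^3$ form a Briot--Bouquet system with eigenvalues $-1$ and $-3/2$. For small $\epsilon>0$, its solution is close to the limiting sphere and satisfies $P>0$, $\rho>p+2P$, $\rho_\xi<p_\xi<0$, and $\rho_\xi<P_\xi<0$. These strict inequalities survive $C^2$ approximation of $\rho$ and $p$ by polynomials in $\xi$, with $p=0$ kept at the boundary. Then $m$ is a polynomial and $\Phi'$ is rational.\qedhere
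\end{enumerate}
\end{proof}

The surface redshift of a physical sphere is thus below $1.34$, compared with the value $2$ allowed by \cite{An}. The hypothesis $P'\le0$ cannot be dropped. Bondi's traceless sphere of constant density, in which $P$ increases outwards, has redshift $1.352$ \cite{Bo92,Iv02}.

\section{A Map that Preserves the Physical Conditions}\label{S4}
Fix a density $\rho\in C^2[0,r_b]$ that is positive for $r<r_b$ and has $x<1$. We call it \emph{steepening} if $\gamma=-r\rho'/\rho$ is non-decreasing. This class contains all concave decreasing profiles, including those of \cite{AS2}, as well as the Gaussian and Plummer profiles. For such a density, $\rho(r)\le\rho(s)\le\rho(r)(r/s)^{\gamma(r)}$ when $s\le r$. Integrating, we find that $j=x/z$ satisfies
\begin{equation}\label{j}
j\ge\tfrac13,\qquad 1/j\ge3-\gamma,\qquad rj'=1-(3-\gamma)j\ge0.
\end{equation}

Conditions (i) and (ii) bound $P(r)$ above by $(\rho-p)/2$, and by the value of $p+W$ at every smaller radius. We take $P$ as large as these bounds allow:
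\begin{equation}\label{can}
P=\min\left\{\frac{\rho-p}{2},\,Q\right\},\qquad Q(r)=\min_{0\le s\le r}\left[p(s)+W(s,p(s))\right].
\end{equation}
A \emph{canonical solution} with boundary $R$ is a solution $p\in C[0,R]\cap C^1(0,R]$ of (\ref{TOV}) and (\ref{can}) with $p(0)\le\rho(0)/3$ and $p(R)=0$. It automatically has $p'\le0$, $Q\ge p\ge0$, and $\tau\ge0$. It involves no free function.

\medskip\noindent\textbf{Theorem 3:} A steepening density admits a physical solution with boundary $r_b$ if and only if it has a canonical solution with that boundary satisfying $p'\ge\rho'$. More precisely,
\begin{enumerate}[label=(\alph*)]
\item A canonical solution with $p'\ge\rho'$ is physical.
\item If $\{\rho,p_1,P_1\}$ is physical with boundary $r_b$, then for each $R\in(0,r_b]$ there is exactly one canonical solution $\{\rho,p_2,P_2\}$ with boundary $R$. It is physical, and $p_2\le p_1$ on $[0,R]$.
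\end{enumerate}
\begin{proof}
Let $V=-8\pi r^3\rho'=\gamma z$ and $U=-8\pi r^3p'=2(y-w)+(z+y)N$. Differentiating the last expression,
\begin{equation}\label{U}
\dot U+16\pi r^3P'=-(U+V)N+\frac{z+y}{2f}\left[(z-x)(1+2N)+2y-U\right].
\end{equation}

(a) Both entries of the minimum in (\ref{can}) are Lipschitz, non-negative, and non-increasing, and hence so is $P$. It remains to show $P'\ge\rho'$. Almost everywhere on the set where $P=(\rho-p)/2$, we have $P'\ge\rho'/2$. Where $P<(\rho-p)/2$ and $P<p+W$, the function $P$ is locally constant.

On the remaining set, $U=0$, and so $\dot U=0$ almost everywhere. There, $\tau\ge0$ gives $(z+y)N\le z$, and in particular $N\le1$. Equation (\ref{U}) yields
\[
16\pi r^3P'\ge-V-3z(1-1/j)_+.
\]
Now $3(1-1/j)_+\le\gamma$. This is clear for $\gamma\ge3$ and follows from (\ref{j}) otherwise. Thus, $16\pi r^3P'\ge-2V$, as required.

\medskip
(b) \emph{Step 1: comparison.} Let $\epsilon\ge0$. Modify (\ref{can}) by replacing $\rho-p$ with $\rho+\epsilon-p$, and read $W(r,p)$ as $W(r,p_+)$. Let $p_2$ solve the modified system. We claim that if $D=p_2-p_1$ is positive at some $r_1$, it stays positive.

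There is an $r_0\le r_1$ with $D>0$ on $[r_0,r_1]$ and $Q_2(r_0)\ge P_1(r_0)$. If $D>0$ on $[0,r_1]$, take $r_0=0$. Otherwise take a point after the last zero of $D$ at which $D'>0$, where (\ref{TOV}) gives $P_2>P_1$. As long as $D$ remains positive,
\[
(p_2+W_2)(s)\ge(p_1+W_1)(s)\ge P_1(s)\ge P_1(r)\qquad(r_0\le s\le r),
\]
so $Q_2\ge P_1$. Also, $(\rho+\epsilon-p_2)/2\ge P_1-D/2$. Hence (\ref{TOV}) gives $rD'\ge-CD$ for some constant $C$, which proves the claim. In particular, $p_2(R)=0$ implies $p_2\le p_1$.

\medskip\noindent\emph{Step 2: existence.} Let $\epsilon>0$ and $0\le p_c\le p_1(0)+\epsilon/4$. Near the center, solve (\ref{TOV}) with $P\equiv p_c$ by iterating $r^2p=r^2p_c-2\int_0^rsW\,ds$. The result has $p=p_c-W/2+o(r^2)$, so $p+W\ge p_c$. It also has $\rho+\epsilon-p>2p_c$. It therefore solves the modified system on an interval independent of $p_c$.

Beyond that interval, $p$ is non-increasing and the right side of the equation is Lipschitz in the supremum norm of the earlier values of $p$. So the solution reaches $R$ and depends continuously on $p_c$. We have $p(R)\le0$ for $p_c=0$ and, by Step 1, $p(R)>0$ for $p_c>p_1(0)$. Some $p_c$ thus gives $p(R)=0$, and then $0\le p\le p_1$.

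For this solution, $-rp'\le2W$ wherever $P=Q$. Elsewhere,
\begin{equation}\label{tr}
-rp'=3p+2W-\rho-\epsilon\le3p_1+2W_1-\rho\le-rp_1'.
\end{equation}
These solutions are therefore uniformly Lipschitz in $r$. As $\epsilon\to0$, a subsequence converges uniformly to a canonical solution.

\medskip\noindent\emph{Step 3: reduction to two zones.} Let $p_2$ be any canonical solution with boundary $R$. We must show $U_2\le V$. Where $P_2=(\rho-p_2)/2$ or $P_2=p_2+W_2$, we have $U_2\le U_1\le V$, by (\ref{tr}) or because $U_2=0$.

Consider a maximal open interval $I$ on which neither equality holds. There $P_2=Q_2\ge p_2$ is constant. Write $y$ and $N$ for $y_2$ and $N_2$, and set $\eta=y/z$ and $k=(j+\eta)/(1+\eta)$. On $I$,
\begin{equation}\label{I}
0\le\eta\le\tfrac13,\qquad U_2\le(z+y)N,\qquad N\le N_1<\tfrac{12}5,
\end{equation}
the last by Theorem 2. Call a radius \emph{inner} if $\gamma\le3/2$, or if $\gamma\le5/2$ and $j\le1/2$. Call it \emph{outer} otherwise. Since $\gamma$ and $j$ are non-decreasing, the inner radii form an interval starting at the center.

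\medskip\noindent\emph{Step 4: the inner zone.} Let $\Delta=p_1-p_2\ge0$ and $G=(x+z+y_1+y_2)/(4f)$. By (\ref{TOV}),
\begin{equation}\label{mono}
P_1-P_2=(1+G)\Delta+\tfrac12r\Delta',
\end{equation}
and this is non-increasing on $I$. Suppose $U_2>U_1$, i.e., $\Delta'>0$, at an inner point of $I$. Let $r_2$ be the left end of the largest interval around that point on which $\Delta'>0$. Then $r\Delta'$ vanishes at $r_2$. We show that $G$ increases just to the right of $r_2$, which contradicts the monotonicity of (\ref{mono}). We have
\[
4f\dot G=3z-x-V+2y_1+2y_2-U_1-U_2+4G(z-x).
\]
This is positive near the center, which settles the case $r_2=0$.

If $r_2>0$, then $U_1=U_2\le V$ there. Also, $4G(z-x)\ge2(z+y)N(1/k-k)$. With $\varphi=1+k-1/k$ and (\ref{I}), we obtain at $r_2$
\[
4f\dot G/z\ge3-j+4\eta-\gamma-2\gamma\varphi_+,
\]
and the inequality is strict if $\varphi<0$.

If $\gamma\le3/2$, then $j\le2/3$, and concavity in $\eta$ gives $\varphi\le\frac16+\frac{13}{12}\eta$. The right side is then at least $1/3$. If $\gamma\le5/2$ and $j\le1/2$, it is at least $4\eta-5\varphi_+$. In this case $\varphi<0$ for $\eta\le1/4$, and $\varphi\le1/40$ for $\eta\le1/3$. So $\dot G(r_2)>0$ in all cases. Therefore, $U_2\le U_1\le V$ in the inner zone.

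\medskip\noindent\emph{Step 5: the outer zone.} We now know that $U_2\le V$ at the left end of the outer part of $I$. It suffices to show that $V-U_2$ has a positive derivative at each of its zeros from that point on. At such a zero, (\ref{U}) with $P'=0$ and $\dot V\ge(2-\gamma)V$ give $\dot V-\dot U_2\ge zNJ/k$, where
\[
J=\gamma\left[1+k\left(2+\frac{2-\gamma}{N}\right)\right]-(1-j)(1+2N)-2\eta.
\]
By (\ref{I}), $\gamma\le4N/3<N+1$, and $J$ increases with $\gamma$ in this range. If $\gamma\ge5/2$, then $N\ge15/8$ and $k\ge\frac13+\frac12\eta$, so
\[
J\ge\tfrac52\left[1+\tfrac{26}{15}\left(\tfrac13+\tfrac12\eta\right)\right]-\tfrac{58}{15}-2\eta=\tfrac7{90}+\tfrac16\eta>0.
\]
Otherwise, $\gamma\ge3/2$ and $j\ge1/2$. Then $k\ge\frac12+\frac38\eta$, so
\[
J\ge\tfrac32\left[1+\tfrac{53}{24}\left(\tfrac12+\tfrac38\eta\right)\right]-\tfrac{29}{10}-2\eta=\tfrac{41}{160}-\tfrac{97}{128}\eta>0.
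\]
Thus, every canonical solution with boundary $R$ has $p_2'\ge\rho'$ and is physical by (a). By Step 1, any two of them bound each other, so they coincide.
\end{proof}

Taking $R=r_b$ shows that the canonical solution has the smallest radial pressure, at every radius, among the physical solutions with the same density and boundary. It therefore also has the smallest central redshift. Taking $R<r_b$ shows that the boundary radii available to a steepening density form an interval. The canonical solution is built from layers of constant $P$, traceless layers, and layers of constant $p$. Its tangential pressure may have corners where these layers meet.

\subsection*{The case of a free boundary}
The map of \cite{AS2} keeps $\rho(r)$ but moves the boundary. If the boundary is left free in this way, the criterion becomes algebraic, and the density need not be steepening.

\medskip\noindent\textbf{Lemma 4:} Let $\rho$ be a $C^2$ function of $r^2$ with $\rho_c=\rho(0)>0$. Its density class contains a physical solution, for some $r_b>0$, if and only if
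\begin{equation}\label{crit}
-\rho''(0)>\frac{2\pi}{3}\rho_c^2.
\end{equation}
In that case, the solution can be chosen so that, in addition, $P\ge p$, $0<dP/d\rho<dp/d\rho<1$, and both sound speeds decrease outwards.
\begin{proof}
A physical solution has $p_c=p(0)>0$, since otherwise $p=P=W=0$. Near the center, $W=W_cr^2+o(r^2)$ with $W_c=2\pi(\rho_c+p_c)(\rho_c/3+p_c)$. Integrating $(r^2p)'=2r(P-W)$ and using $P'\le0$,
\[
-r\rho'\ge-rp'=2(p-P+W)\ge2W-\frac4{r^2}\int_0^rsW\,ds=W_cr^2+o(r^2).
\]
Hence $-\rho''(0)\ge W_c>W_0\equiv2\pi\rho_c^2/3$.

Conversely, let $\rho_1=-\rho''(0)/2>W_0/2$. Choose $\alpha$ with $W_0/2<\alpha<\min\{\rho_1,W_0\}$ and set
\[
p=\alpha(r_b^2-r^2)-\lambda(r_b^4-r^4),
\]
with $P$ given by (\ref{TOV}). As $r_b\to0$, uniformly on $[0,r_b]$,
\[
p,P\to0,\qquad \frac{dp}{d\rho}\to\frac{\alpha}{\rho_1},\qquad \frac{dP}{d\rho}\to\frac{2\alpha-W_0}{\rho_1}.
\]
The derivatives of these two ratios with respect to $r^2$ tend to $C_1-2\lambda/\rho_1$ and $C_2-6\lambda/\rho_1$, where $C_1$ and $C_2$ do not depend on $\lambda$. Take $\lambda$ large and then $r_b$ small. The trace condition and the statements about the sound speeds then hold. Also, $P-p$ increases from zero, so $P\ge p\ge0$.
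\end{proof}

For a perfect fluid, $-rp'=2W$, so a physical solution requires $-\rho''(0)>4\pi\rho_c^2/3$. Profiles between the two thresholds admit physical solutions only with anisotropy.

\section{An Exact Physical Family Near the Bound}\label{S5}
The three-parameter family of \cite{AS2} has
\begin{equation}\label{T7}
\rho=\frac{3(A^2+B^2)-5r^2}{8\pi A^2B^2},\qquad P-p=\frac{r^2}{4\pi B^4}+O(r^4).
\end{equation}
Let $q=B^2/A^2$. The density is symmetric in $A$ and $B$, so its shape depends only on $\bar q=\max\{q,1/q\}$. By Lemma 4, its class contains a physical solution exactly when $3(1+q)^2<40q$, i.e.,
\begin{equation}
\bar q<\tfrac13\left(17+2\sqrt{70}\right)\approx11.24.
\end{equation}
With the anisotropy in (\ref{T7}), expanding (\ref{TOV}) at the center shows that $p'\ge\rho'$ requires $3(1+q)^2-8<20q$, i.e., $q<5$. Likewise, $(P-p)'\le-\rho'$ requires $q\ge2/5$. Hence that family has no physical member with $\bar q\ge5$. Lemma 4 supplies elementary physical solutions, with decreasing sound speeds, in the whole remaining range.

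The same density classes also contain very compact solutions. Let $v=1-r^2/r_b^2$ and $0<n<9/4$, and take
\begin{equation}
\rho=p_c(2+v),\qquad p=p_cv,\qquad p_c=\frac{5}{8\pi(n+4)r_b^2}.
\end{equation}
This is the case of the linear equation of state ansatz of \cite{Iv17} that shares the relation $\rho=p+2p_c$ with the limiting sphere. With $F=n+3v+v^2$ and $\sigma=\sqrt{9-4n}$, the field equations give
\begin{gather}
ds^2=-\frac{C}{F^{3/2}}\left(\frac{2v+3-\sigma}{2v+3+\sigma}\right)^{5/(2\sigma)}dt^2+\frac{n+4}{F}\,dr^2+r^2d\Omega^2,\\
P=p_c\,\frac{2-n+2nv+3v^2-v^3}{F},\qquad \frac{2M}{r_b}=\frac4{n+4},
\end{gather}
where $C$ is fixed by matching. The radial sound speed is $1$, and
\begin{align}
F^2\frac{dP}{d\rho}&=(2n^2+3n-6)+(8n-4)v+(9-5n)v^2-6v^3-v^4,\label{s1}\\
F^2\left(1-\frac{dP}{d\rho}\right)&=(6-3n-n^2)+(4-2n)v+7nv^2+12v^3+2v^4.\label{s2}
\end{align}
Evaluating at $v=0$ shows that a physical solution must have
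\begin{equation}\label{range}
\tfrac14\left(\sqrt{57}-3\right)\le n\le\tfrac12\left(\sqrt{33}-3\right).
\end{equation}
Conversely, in this range all coefficients in (\ref{s2}) are non-negative, and the non-constant terms in (\ref{s1}) add up to at least $(3n-2)v^3\ge0$. So $P$ decreases from $p_c$ to $p_c(2-n)/n>0$, and $\rho-p-2P=2(p_c-P)\ge0$.

To summarize, the solution is physical if and only if (\ref{range}) holds. Its compactness reaches
\[
\frac{2M}{r_b}=\frac{16}{13+\sqrt{57}}>0.778,
\]
which is within five percent of $x_*$, and every physical member lies inside the photon sphere $r=3M$. For comparison, the worked example of \cite{AS2}, which also has a decreasing sound speed, has $2M/r_b\approx0.11$.

\section{Conclusion}
Solution-generating methods have typically guaranteed regularity and left the other physical conditions to be checked case by case. We have shown that, within a steepening density class, these conditions can be preserved together, and that the existence of a physical solution is decided by one canonical solution. With a free boundary, it is decided by a single inequality at the center, for any smooth density. Over all density classes, the most compact physical solution is the traceless sphere of constant tangential pressure. Three questions remain open: whether Theorem 3 holds for densities that are not steepening, how far the maximum compactness falls if the sound speeds must decrease strictly, and which of these spheres are dynamically stable.

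\begin{thebibliography}{99}
\bibitem{BL} R.~L. Bowers and E.~P.~T. Liang, Astrophys. J. \textbf{188}, 657 (1974).
\bibitem{HS} L. Herrera and N.~O. Santos, Phys. Rep. \textbf{286}, 53 (1997).
\bibitem{DL} M.~S.~R. Delgaty and K. Lake, Comput. Phys. Commun. \textbf{115}, 395 (1998).
\bibitem{AS1} M.~M. Akbar and R. Solanki, ``Algorithms for generating all static spherically symmetric (an)isotropic fluid solutions of Einstein's equations,'' arXiv:2012.15479.
\bibitem{BVW} P. Boonserm, M. Visser, and S. Weinfurtner, Phys. Rev. D \textbf{76}, 044024 (2007).
\bibitem{CV} S. Carloni and D. Vernieri, ``The covariant Tolman--Oppenheimer--Volkoff equations II: The anisotropic case,'' arXiv:1709.03996.
\bibitem{LC} P. Luz and S. Carloni, ``Generating anisotropic models for relativistic stellar objects,'' arXiv:2604.11296.
\bibitem{AS2} M.~M. Akbar and R. Solanki, ``Generating spherically symmetric static anisotropic fluid solutions of Einstein's equations from hydrostatic equilibrium,'' arXiv:2108.13489.
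\bibitem{Iv17} B.~V. Ivanov, ``Analytical study of anisotropic compact star models,'' arXiv:1708.07971.
\bibitem{SU} D. Su\'arez-Urango, L.~M. Becerra, J. Ospino, and L.~A. N\'u\~nez, ``The physical acceptability conditions and the strategies to obtain anisotropic compact objects,'' arXiv:2307.06257.
\bibitem{San} D. Santana et al., ``Charged relativistic quark-matter spheres: exact solutions and analytical admissibility bounds,'' arXiv:2611.39135.
\bibitem{PT} ``Static stellar phase transitions in general relativity and a generalized Buchdahl limit,'' arXiv:2511.14287.
\bibitem{An} H. Andr\'easson, ``Sharp bounds on $2m/r$ of general spherically symmetric static objects,'' J. Differential Equations \textbf{245}, 2243 (2008).
\bibitem{Iv02} B.~V. Ivanov, ``Maximum bounds on the surface redshift of anisotropic stars,'' arXiv:gr-qc/0201090.
\bibitem{KS} P. Karageorgis and J.~G. Stalker, ``Sharp bounds on $2m/r$ for static spherical objects,'' arXiv:0707.3632.
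\bibitem{Bo64} H. Bondi, Proc. R. Soc. Lond. A \textbf{282}, 303 (1964).
\bibitem{Bo92} H. Bondi, Mon. Not. R. Astron. Soc. \textbf{259}, 365 (1992).
\end{thebibliography}
\end{document}
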